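\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\out}{\operatorname{out}}

\title{Solving Distributed Tasks with Logarithmic-Size Registers\\
When Half of the Processes May Crash}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large the registers of an asynchronous read/write memory must be
for $n$ processes, up to $t$ of which may crash, to solve every task that they
can solve with unbounded registers. We show that for every $t\le n/2$, one
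single-writer register of $O(\log(t+1))$ bits per process is enough, whatever
the task.

\smallskip

Delporte, Fauconnier, Fraigniaud, Rajsbaum and Travers (PODC 2024) proved that
$O(t)$ bits are enough for $t<n/2$ and that no bound is enough for $t>n/2$,
$n>2$. They left the case $t=n/2$ open. Our result settles this case, and
reduces the register size exponentially below the threshold.
\end{abstract}

\section{Introduction}

The theory of asynchronous computability asks which tasks $n$ processes can
solve by reading and writing a shared memory, when up to $t$ of them may crash.
Its main results, such as the theorem of Herlihy and Shavit~\cite{HS99}, are
proved for full-information protocols, in which a process keeps writing
everything it knows. Such protocols need registers that grow with the task.

Delporte, Fauconnier, Fraigniaud, Rajsbaum and Travers~\cite{DFFRT24} asked when
this growth is necessary. Call a register size \emph{universal} for $n$ and $t$
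if every task that is solvable with unbounded registers is solvable with one
single-writer register of that size per process. They proved that $O(t)$ bits
are universal for $t<n/2$, and that one bit is universal for $n=2$. For $n>2$
and $t>n/2$, they proved that no size is universal, not even one that depends
on~$n$. They posed the remaining case, $t=n/2$, as an open problem.

\paragraph{The Challenge.}
Both known arguments fail at $t=n/2$. The impossibility proof crashes $n-t+1$
processes, which is now one too many. The positive result turns the registers
into communication channels and stores every value at a majority of the
processes, but a correct majority need no longer exist. Indeed, one half of the
processes may run alone, decide and crash. The other half must then find
compatible decisions from a number of bits that does not depend on the task.

Below the threshold, the obstacle to smaller registers is connectivity. A fixed
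set of channels keeps the correct processes connected only if each process has
more than $t$ channels, and each channel occupies part of its register.

\paragraph{Our Contribution.}
We overcome both obstacles. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $1\le t\le n/2$, every task that is $t$-resiliently solvable
with unbounded registers is $t$-resiliently solvable with one register of
$O(\log(t+1))$ bits per process. The hidden constant is absolute.
\end{theorem}

Together with the impossibility result of~\cite{DFFRT24}, this gives the exact
threshold.

\begin{corollary}\label{cor:threshold}
For $n>2$ and $1\le t<n$, some finite register size is universal if and only if
$t\le n/2$.
\end{corollary}

The theorem covers all tasks, including those in which the legality of a
decision depends on which process makes it. It concerns solvability, and we do
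not bound the number of steps. We do not know whether a constant size is
universal for all $t\le n/2$.

\subsection{Techniques}

\paragraph{Messages through Small Registers.}
We first emulate a reliable complete network. Permanent channels are kept only
along a constant-degree expander, which connects most of the correct processes
into a large core. A process that is cut off from the core displays its other
channels one at a time. It does not wait for the addressee, who may have
crashed. Instead, any member of the core may read the display, forward it and
acknowledge it. An acknowledgement to a crashed process may have to stay in
place forever, but the core has enough room for one such acknowledgement per
process.

\paragraph{Logs That Can Always Be Read.}
On top of the network we build logs of unbounded size. An entry is copied to a
majority and is then committed by changing a two-bit counter. This already
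proves the theorem for $t<n/2$. For $t=n/2$ an append may never finish, but a
read always does.

\paragraph{Approximate Agreement without a Majority.}
For $t=n/2$ there are two kinds of executions. If more than half of the
processes are correct, they can reach approximate agreement through the logs. If
exactly half are correct, they eventually recognize each other and can agree
exactly on one proposal, which we call the \emph{anchor}. The processes do not
know which case they are in, so they run both procedures and output a weighted
average of the two results. The weight of the logs grows by a tiny amount with
every logged round, and at most one more round is logged once an anchor is
visible.

\paragraph{From Points to Decisions.}
Every point of a simplex describes a schedule of the protocol that we wish to
simulate. The processes propose points in general position and agree
approximately on a point of their convex hull. A dimension count shows that at
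least one proposer can then decide, and that its decision is valid for all
nearby points. The others repeat the procedure at a smaller scale. After $t+1$
stages, every correct process has decided.

\subsection{Related Work}

The closest work is~\cite{DFFRT24}. Its $O(t)$ bound runs the alternating bit
protocol~\cite{BSW69} over a $(t+1)$-connected graph, and then applies the
register emulation of Attiya, Bar-Noy and Dolev~\cite{ABD95}. For $t<n/2$ we
keep this outline and replace the network. In \emph{iterated} models, where
every round uses fresh memory, one bit per round is universal even for
wait-free computation~\cite{DFFRT24}. Toyos-Marfurt and
Kuznetsov~\cite{TK24,TK26} study the cost of simulating full information in such
models. Those results do not bound the total memory. Gafni et
al.~\cite{GLRT25} study the number of multi-writer registers needed for a task.
Hadzilacos, Hu and Toueg~\cite{HHT19} implement registers in systems that have
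both messages and some shared registers.

We use several known techniques. The large connected core of a faulty expander
goes back to Dwork et al.~\cite{DPPU88} and to Alon and Chung~\cite{AC88}. We
protect labels from reuse in the manner of Michael's hazard
pointers~\cite{Mic04}. Handshake bits and double collects are used as in Afek et
al.~\cite{AADGMS93}. Our election uses the bounded counter of Aspnes's consensus
protocol~\cite{Asp93}, without its coin flips. Attiya, Lynch and
Shavit~\cite{ALS94} also combine two procedures for approximate agreement, in
their case to save time.

\medskip

Viewing iterated runs as points of a simplex is due to Gafni, Kuznetsov and
Manolescu~\cite{GKM14}. Simulations of shared memory along such runs appear
in~\cite{BG97,BGK14}. Fixing decisions in stages, by repeated agreement on a
location, is the plan of the convergence algorithm of Borowsky and
Gafni~\cite{BG97}. Saraph, Herlihy and Gafni~\cite{SHG16} characterize
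$t$-resilient solvability topologically. We give direct proofs of the statements
of this kind that we need.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:net} emulates the
network, and Section~\ref{sec:logs} builds the logs and handles $t<n/2$. The case
$t=n/2$ takes up Section~\ref{sec:approx}, which solves approximate agreement,
and Section~\ref{sec:tasks}, which solves general tasks.

\section{Preliminaries}\label{sec:prelim}

We follow the model of~\cite{DFFRT24}. There are $n\ge2$ deterministic processes,
named $1,\dots,n$, with unbounded local memory.

\paragraph{Shared Memory.}
Each process owns one atomic register, which only it can write and which everyone
can read. This is the register whose size we bound. As in~\cite{DFFRT24}, a
process also owns a write-once input register, in which it places its input in
its first step and which serves no other purpose. An execution is a sequence of
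reads and writes. A process is \emph{correct} if it takes infinitely many steps,
and an execution is \emph{$t$-resilient} if at least $n-t$ processes are correct.

We describe a process as several fairly interleaved threads, and its register as
several fields. To write a field is to write the whole register with the other
fields unchanged. A \emph{pass} reads all the registers, one after another.

\paragraph{Tasks.}
A task consists of a finite set of input vectors and, for each of them, a finite
set of legal output vectors. A protocol solves it $t$-resiliently if in every
$t$-resilient execution all correct processes decide, and the decisions made are
part of a legal output vector. Every finite execution extends to one without
crashes, so its decisions are also part of a legal vector. A process keeps taking
steps after it decides, as it must in the emulation of~\cite{ABD95}
that~\cite{DFFRT24} uses. We recall the impossibility proof to confirm that it
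holds under this convention.

\begin{lemma}[\cite{DFFRT24}]\label{lem:lower}
If $n>2$ and $n/2<t<n$, then no register size is universal.
\end{lemma}
\begin{proof}
In $\varepsilon$-agreement the inputs are bits. The decisions are multiples of
$\varepsilon=1/k$ in $[0,1]$ that differ by at most $\varepsilon$, and they equal
the common input if there is one. With unbounded registers this is solvable for
every $k$ (see~\cite[Lemma~2.2]{DFFRT24}). Suppose that $b$ bits suffice for every
$k$, and let $P$ be a set of $n-t+1\le t$ processes. After any finite execution
of $P$ alone, we may crash $P$ and run the others in round-robin order with
input~$0$. Their decisions depend only on the registers of~$P$. Hence every
decision made while $P$ runs alone is within $\varepsilon$ of one of at most
$(3\cdot2^b)^n$ fixed numbers. For small $\varepsilon$, some subinterval of
$[0,1]$ of length greater than $\varepsilon$ contains no such decision. Rounding
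at this interval solves consensus among $P$ despite one crash, which is
impossible~\cite{LA87}.
\end{proof}

\begin{remark}
The convention is necessary. If processes had to halt upon deciding, the same
proof, with $P$ halting instead of crashing, would rule out every register size
for all $t\ge2$.
\end{remark}

\paragraph{Simplices and Subdivisions.}
Let $\Sigma\subseteq\mathbb R^n$ be the simplex spanned by the unit vectors
$e_1,\dots,e_n$. For $z\in\Sigma$, let $\supp(z)$ be the set of its positive
coordinates. Distances are in the maximum norm, so $\Sigma$ has diameter~$1$. We
write $B(z,r)$ for the closed ball in $\Sigma$. We need the following properties
of the iterated standard chromatic subdivision.

\begin{lemma}[see \cite{HS99,HKR13}]\label{lem:ch}
There are triangulations $\Ch^0,\Ch^1,\dots$ of $\Sigma$, with vertices colored
by processes, such that the following hold.
\begin{enumerate}
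\item $\Ch^0$ consists of the faces of $\Sigma$, and $e_p$ has color $p$. Each
triangulation refines the previous one, and the largest diameter of a simplex of
$\Ch^k$ tends to $0$. The vertices of a simplex have distinct colors.
\item The vertices of $\Ch^{k+1}$ are the pairs $(u,\tau)$, where $\tau$ is a
simplex of $\Ch^k$ and $u$ is a vertex of~$\tau$. The vertex $(u,\tau)$ has the
color of $u$ and lies in the relative interior of $\tau$. If $(u,\tau)$ and
$(u',\tau')$ belong to a common simplex, then one of $\tau,\tau'$ contains the
other.
\end{enumerate}
\end{lemma}

\paragraph{Expanders.}
For every $N$ there is a graph on $N$ vertices, of degree at most $200$, in which
any two disjoint sets of at least $N/8$ vertices are joined by an edge. Indeed,
the union of $100$ random permutations fails with probability at most
$4^N(7/8)^{100N/8}<1$. We call such a graph an \emph{expander}.

\section{A Network Emulation with Small Registers}\label{sec:net}

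In this section we prove the following.

\begin{theorem}\label{thm:net}
For $t\le n/2$, a complete network with messages of any finite length can be
emulated with $O(\log(t+1))$ bits of each register. In every $t$-resilient
execution, only messages that were sent are delivered, each at most once, and
every message from a correct process to a correct process is delivered.
\end{theorem}

We first give a construction with $O(\log N)$ bits for a group of $N$ processes,
at least half of which are correct. Until the end of the section, all processes
and passes are within this group.

\subsection{The Emulation: Description}

A \emph{link} between two processes is an alternating bit
protocol~\cite{BSW69}. Each end has a state consisting of a turn bit and a data
bit. One designated end has the turn when the turn bits are equal, and the other
has it when they differ. A process \emph{moves} when it learns a state of the
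other end that gives it the turn, provided that this state was held after its own
last move on the link. To move, it consumes the other end's data bit, flips its
own turn bit, and loads its next data bit. By induction, only the end that has
the turn can move. Thus the moves alternate, and the data bits are consumed once
each and in order. These bits spell out a FIFO queue of messages in a
self-delimiting code, with padding when the queue is empty.

Every message is tagged with its originator and a serial number, and is
\emph{flooded}: each process that obtains it forwards it once on each of its
links. Every process also originates \emph{heartbeat} messages, numbered
$1,2,\dots$, forever. We regard heartbeat $0$ as known to all from the start.

There are two kinds of links. For each edge of a fixed expander there is a
\emph{static} link, whose end states are always shown in the registers of its
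ends and are read repeatedly. For each ordered pair $(u,w)$ of distinct processes
there is a \emph{dynamic} link, whose ends we call the \emph{hub} $u$ and the
\emph{server} $w$. Its end states are kept in local memory, and are shown only
part of the time, in the following fields.
\begin{itemize}
\item The \emph{board} of $u$ shows a label $\nu\in\{0,\dots,3N+1\}$, the name of
one server $v$, and $u$'s end state on the link $(u,v)$.
\item Each process $w$ has three \emph{slots}. A nonempty slot shows a pair
$(u,\nu)$, a mark that is either \emph{tentative} or \emph{confirmed}, and $w$'s
end state on the link $(u,w)$.
\end{itemize}
A move takes effect together with a write that updates every shown copy of the
state, so the registers always show current states. All these fields take
$O(\log N)$ bits. We fix a total order on the $3N$ slots. The dynamic links are
operated by Algorithm~\ref{alg:net}.

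\begin{algorithm}[ht]
\caption{Operating the dynamic links.}\label{alg:net}
\begin{algorithmic}[1]
\Statex For every hub $u$, with $\nu$ denoting its current label:
\Loop
 \State make passes until a slot of some process $w$ is confirmed for $(u,\nu)$
   \label{ln:ack}
 \State move on the link $(u,w)$ if the state in that slot allows it
 \State make a new pass; choose $\nu'\ne\nu$ such that no slot read shows
   $(u,\nu')$ \label{ln:label}
 \State write on the board the label $\nu'$ and the next server in cyclic order
   \label{ln:advance}
\EndLoop
\Statex
\Statex For every slot of every process $w$:
\For{each $u\ne w$ in cyclic order, forever}
 \State wait for new heartbeats from at least $N/4$ processes, possibly
   including $w$ \label{ln:beat}
 \State read the label $\nu$ of $u$; write $(u,\nu)$ in the slot, marked tentative
 \State for every $v$, let $h_v$ be the largest heartbeat number received from $v$
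 \State read the board $(\nu',v,e)$ of $u$; originate the \emph{report}
   $(u,v,e,h_v)$ \label{ln:report}
 \If{$\nu'=\nu$}
  \State mark the slot confirmed
  \State wait until $u$'s label is not $\nu$, or a smaller slot is confirmed for
    $(u,\nu)$ \label{ln:wait}
 \EndIf
 \State empty the slot
\EndFor
\Statex
\Statex For every process $v$, upon receiving a report $(u,v,e,h)$:
\If{$v$ has not moved on the link $(u,v)$ since it originated heartbeat $h$}
  \label{ln:fresh}
 \State move on this link if $e$ allows it
\EndIf
\end{algorithmic}
\end{algorithm}

The state in a report was read after heartbeat $h$ was originated. Hence the test
in Line~\ref{ln:fresh} guarantees that it is recent enough for a move.

\subsection{The Emulation: Analysis}

Fix an execution, and let $C$ be the set of correct processes, so that
$|C|\ge N/2$. Call a link \emph{live} if infinitely many moves are made on it.
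The live links form a graph on $C$, and a message originated in a component of
this graph reaches the whole component. We must show that there is only one
component.

\begin{claim}\label{clm:core}
There is a component $K$ with more than $3N/8$ members. No slot of a member of
$K$ waits forever in Line~\ref{ln:beat}, and the processes outside $K$ originate
only finitely many reports.
\end{claim}
\begin{proof}
Static links between correct processes are live, so the expander has no edge
between different components. If all components had fewer than $N/8$ members, we
could collect some of them into a set of size between $N/8$ and $N/4$. This set
would have no edge to the rest of $C$, which is larger than $N/4$. So some
component $K$ has at least $N/8$ members. By expansion again,
$|C\setminus K|<N/8$, and hence $|K|>3N/8$.

Each member of $K$ receives all heartbeats of all members of $K$, so its waits in
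Line~\ref{ln:beat} end. Only finitely many messages cross links that are not
live. Thus a correct process outside $K$ eventually receives new heartbeats only
from $C\setminus K$, and then it cannot complete a new wait in
Line~\ref{ln:beat}.
\end{proof}

The writes in Line~\ref{ln:advance} divide the execution into \emph{periods} of
the hub $u$. We say that a period is \emph{ended by} the slot found in
Line~\ref{ln:ack}.

\begin{claim}\label{clm:period}
If a period of $u$ is ended by a slot, then that slot originated a report on a
reading of $u$'s board made during this period.
\end{claim}
\begin{proof}
Let this be period $j$, with label $\nu$. Before it was confirmed, the slot
executed Line~\ref{ln:report} and read the label $\nu$, in some period $i\le j$.
The slot showed $(u,\nu)$ without interruption from before that reading until $u$
found it. Suppose that $i<j$. Consecutive labels differ, so $i\le j-2$. Then the
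pass in Line~\ref{ln:label} during period $j-1$ saw $(u,\nu)$, and $\nu$ could not
have been chosen for period~$j$.
\end{proof}

\begin{claim}\label{clm:advance}
Every $u\in C\setminus K$ has infinitely many periods.
\end{claim}
\begin{proof}
Call a slot of a member of $K$ \emph{stuck} if it waits forever in
Line~\ref{ln:wait}, say while showing $(u',\nu')$. In that case $u'$ has a last
period, since otherwise all its late labels would avoid $\nu'$ and the wait would
end. The label of that last period must be $\nu'$. Two slots therefore cannot be
stuck at the same hub, as the larger would stop waiting. So at most $N$ slots are
stuck. The members of $K$ have more than $9N/8$ slots, and hence one of these
visits $u$ infinitely often.

Suppose that $u$ has a last period, with label $\nu$. The slot just found is
confirmed for $(u,\nu)$ on all its late visits. Consider the smallest slot, of any
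process, that is confirmed for $(u,\nu)$ at arbitrarily late times. From some time
on, neither condition in Line~\ref{ln:wait} holds for it. It therefore eventually
remains confirmed for $(u,\nu)$ forever. Then $u$ finds it and ends the period, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Suppose that $u\in C\setminus K$. By the three claims, $u$ has infinitely many
periods, and all but finitely many are ended by slots of members of $K$. Some
$w\in K$ ends infinitely many of them, so $u$ reads $w$'s end state on the link
$(u,w)$ at arbitrarily late times. Also, the board of $u$ names $w$ in infinitely
many periods. By Claim~\ref{clm:period}, each late such period gives a report on
this link by a member of $K$. These reports reach $w$, and their heartbeat numbers
tend to infinity. If the link ever stopped moving, the end that has the turn would
therefore learn a sufficiently recent state and move. So the link is live,
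contradicting $u\notin K$. Hence $K=C$, and flooding delivers every message
between correct members of the group.

To obtain $O(\log(t+1))$ bits, partition the $n\ge2t$ processes into blocks of
sizes between $2t$ and $4t$, arranged in a row. If there is one block, use it as
the group. Otherwise, run a separate copy of the construction on each union of two
consecutive blocks. Every group has $2t\le N\le8t$ members, at least half of which
are correct, and every process is in at most two groups. Each block contains a
correct process, so flooding from group to group reaches all correct processes.
\end{proof}

\section{A Simulation for a Correct Majority}\label{sec:logs}

A \emph{log} is a sequence of entries, each of any finite length. Its owner can
append an entry, and any process can read the whole sequence. The following
variant of~\cite{ABD95} needs a majority only for appending.

\begin{lemma}\label{lem:log}
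For $t\le n/2$, the network of Theorem~\ref{thm:net} and two more bits per
register implement an atomic log for each process. In a $t$-resilient execution,
every read by a correct process finishes. If more than $n/2$ processes are
correct, so does every append by a correct process.
\end{lemma}
\begin{proof}
Every process keeps the longest copy of $p$'s log that it has received. To append
its $k$-th entry, $p$ sends all $k$ entries to everyone and waits for
$\lfloor n/2\rfloor+1$ acknowledgements. It then \emph{commits} the entry by
writing $k\bmod3$ in its register. Appends by $p$ are performed one at a time, in
the order of their invocation. Let $\ell(\theta)$ be the number of entries
committed by time $\theta$.

A \emph{query} asks everyone for their copy, waits for $\lceil n/2\rceil$ answers,
and returns the longest. The answering set meets every majority. So a query that
runs from time $\theta'$ to time $\theta''$ returns a length between
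$\ell(\theta')$ and $\ell(\theta'')+1$.

To read, a process makes a query, reads $p$'s counter at some time $\theta$, and
makes a second query. Let $m_1,m_2$ be the lengths returned, so that
$m_1-1\le\ell(\theta)\le m_2$. If $m_2\le m_1+1$, the counter determines
$\ell(\theta)$, and the process returns that many entries. Otherwise it returns
$m_2-1$ entries. In this case $\ell\le m_1<m_2-1$ when the read starts and
$\ell\ge m_2-1$ when it ends. In both cases the result is the committed log at some
instant of the read, which proves atomicity. The termination claims follow from
$n-t\ge\lceil n/2\rceil$.
\end{proof}

\begin{corollary}\label{cor:majority}
Theorem~\ref{thm:main} holds for $t<n/2$.
\end{corollary}
\begin{proof}
Run the given protocol, with the last entry of each log as the value of the
corresponding register. All operations of correct processes finish, so this
simulates a $t$-resilient execution.
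\end{proof}

\section{An Approximate Agreement Protocol for $t=n/2$}\label{sec:approx}

From now on $n=2t$. We solve a sequence of instances of approximate agreement on
points of $\Sigma$. The points cannot be written in the registers, so we require
each proposal to be determined by the proposer's previous output and by a set of
processes, its \emph{view}. Views are obtained from the algorithm of Borowsky and
Gafni~\cite{BG93}.

\begin{lemma}\label{lem:view}
With $O(\log n)$ bits per register, every correct process $p$ obtains a view
$S_p\ni p$ with $|S_p|\ge n-t$. The views are nested, and their members have
written their inputs. Once $p$ has obtained $S_p$, any process that knows $|S_p|$
can find $S_p$ in one pass.
\end{lemma}
\begin{proof}
Each process shows a level, initially $n+1$. After writing its input, it
repeatedly lowers its level by one and makes a pass. It stops at level $\ell$ if it
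sees $\ell$ processes at levels at most $\ell$. Let $L_\ell$ be the set of processes
that ever reach level $\ell$. Then $|L_\ell|\le\ell$ by downward induction: if
$|L_\ell|=\ell$, the last member to reach level $\ell$ does not go lower.

After stopping, $p$ makes passes until it sees $\ell$ processes at levels at most
$\ell$, for some $\ell$ that is at least $n-t$ and at least its own level. These
processes form $L_\ell$, as they do in every later pass, and $p$ sets
$S_p=L_\ell$. The largest final level of a correct process is eventually such
an~$\ell$.
\end{proof}

The processes go through \emph{stages} $s=1,\dots,t+1$ in order, and each may stop
entering stages after any output. All of them keep running the service threads
described in this section and the previous ones. On entering stage $s$, process $p$
proposes the point $g_s(x,p,S_p)$. Here $x$ is its output from stage $s-1$, or a
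dummy value if $s=1$, and $g_s$ is a fixed function with a finite range
$Y_s\subseteq\Sigma$.

\begin{theorem}\label{thm:approx}
For all such functions $g_s$ and all $\varepsilon_s>0$, there is a protocol with
$O(\log n)$ bits per register that has the following properties in every
$t$-resilient execution.
\begin{enumerate}
\item Every correct process that enters stage $s$ obtains an output.
\item The outputs of stage $s$ are convex combinations of points proposed in
stage $s$, and any two of them are within distance $\varepsilon_s$.
\item These outputs lie in a finite set $X_s$ that depends only on $n$, $Y_s$
and~$\varepsilon_s$.
\end{enumerate}
\end{theorem}

When a process enters a stage, it overwrites a field called its \emph{ticket}. The
ticket has $O(\log n)$ bits and includes the stage number, and it is written once
per stage. We show in Section~\ref{sec:stages} how it identifies the proposal.
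First we show how to select one ticket per stage and preserve it.

\subsection{Electing an anchor}

To take snapshots we need to detect concurrent writes. Two sets of $t$ processes
may be disjoint, but then they are complementary, so they contain two processes
with consecutive names. It is therefore enough to pass signals along the path
$1,\dots,n$.

For each ordered pair $(q,r)$ with $|q-r|=1$, there is a bit $\alpha_{q,r}$ in
$q$'s register and a bit $\beta_{r,q}$ in $r$'s register. Each process $r$ also has
a local counter $m_r$. The following two operations send a request to everyone and
wait for the first $t$ replies to it. A process handles requests one at a time.
\begin{itemize}
\item \textsc{Notify}. A recipient $q$ increments $m_q$. For each neighbor $r$ on
the path, it reads $\beta_{r,q}$ and writes $\alpha_{q,r}\gets1-\beta_{r,q}$. Then
it replies.
\item \textsc{Poll}. A recipient $r$ reads $\alpha_{q,r}$ for each neighbor $q$. If
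the value differs from $\beta_{r,q}$, it copies the value to $\beta_{r,q}$ and
increments $m_r$. Then it replies with $m_r$. The result of the poll is the set of
responders together with their counters.
\end{itemize}

\begin{lemma}\label{lem:poll}
If two polls have the same result, then no \textsc{Notify} starts after the first
ends and ends before the second starts.
\end{lemma}
\begin{proof}
Suppose that one does. Let $Q$ be the responders to the polls and $Q'$ the
responders to the notification. The counter of a member of $Q\cap Q'$ would have
changed, so $Q'$ is the complement of $Q$. Take neighbors $q\in Q'$ and $r\in Q$.
Since $m_r$ is unchanged, $\beta_{r,q}$ is constant between $r$'s two replies. In
handling the notification, $q$ sets $\alpha_{q,r}$ to the opposite value, and any
later write of $\alpha_{q,r}$ before $r$'s second reply does the same. So $r$
increments $m_r$ when it handles the second poll, a contradiction.
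\end{proof}

The election consists of \emph{contests} $(s,q)$, ordered lexicographically.
Contest $(s,q)$ decides whether $q$ supplies the anchor of stage $s$. Each process
has a \emph{vote} field, initially empty, which holds a contest and a count modulo
$4n$. Every process runs Algorithm~\ref{alg:elect} forever.

\begin{algorithm}[ht]
\caption{Electing anchors, for process $p$.}\label{alg:elect}
\begin{algorithmic}[1]
\Loop
 \State \textsc{Poll}; read all tickets and votes in two passes; \textsc{Poll}
 \If{the polls agree, the passes agree, and $p$ is the smallest responder}
   \label{ln:test}
  \State $s\gets$ the largest stage on a ticket (restart the loop if there is none)
  \State $q\gets$ the largest index with a vote for $(s,q)$, or $1$ if there is none
  \State $D\gets$ the sum of the counts of votes for $(s,q)$, reduced modulo $4n$
    into $(-2n,2n]$
  \If{$D\ge n$}
   \State send the \emph{anchor record} $(q,\text{ticket of }q)$ to everyone
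  \ElsIf{$D\le-n$}
   \State write a vote for $(s,q+1)$ with count $0$; \textsc{Notify}
     \label{ln:next}
  \Else
   \State $\delta\gets+1$ if $D>0$, or if $D=0$ and $q$'s ticket is for stage $s$;
     otherwise $\delta\gets-1$
   \State $c\gets$ the count of $p$'s vote if that vote is for $(s,q)$, and $0$
     otherwise
   \State write a vote for $(s,q)$ with count $c+\delta$; \textsc{Notify}
     \label{ln:push}
  \EndIf
 \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:elect}
For each stage $s$, at most one distinct anchor record is sent, and it contains a
ticket for stage $s$. If exactly $t$ processes are correct and $s$ is the largest
stage ever entered, then a correct process sends this record.
\end{lemma}
\begin{proof}
Suppose that the test in Line~\ref{ln:test} succeeds. By Lemma~\ref{lem:poll},
each process wrote its vote at most once between the polls. Every such write
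changes the vote, and a ticket never returns to an earlier value. So the two equal
passes give a \emph{snapshot}: the tickets and votes at one instant between them.
Call the contest $(s,q)$ computed from it \emph{current} in that snapshot.

Call a write in Line~\ref{ln:push} a \emph{push}. The \emph{total} of a contest is
the integer sum of the values $\delta$ of its pushes so far. The contest in a
process's vote never decreases, and a vote for a stage is written only after a
ticket for that stage. So when a contest is current, no process has replaced a vote
for it by a vote for a later one. The computed value $D$ is then congruent to the
total.

In fact $D$ equals the total, since the total always lies strictly between $-2n$
and $2n$. To see this, consider the first violation, say on the positive side.
Since the total last had the value $n-1$, no snapshot has led to a push in this
contest. Each process has therefore pushed at most once since then, and the total
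is at most $2n-1$. The negative side is symmetric.

Next, consider the first time at which the total has absolute value $n$, and say
that it equals~$n$. At most $n-1$ pushes based on earlier snapshots are pending.
As long as the total is positive, new snapshots lead only to positive pushes. So
the total stays positive forever. By symmetry, no contest ever has both a total of
at least $n$ and a total of at most $-n$.

Votes for $(s,q')$ with $q'>q$ appear only after Line~\ref{ln:next} has been
executed for $(s,q)$. Hence at most one contest $(s,q)$ of stage $s$ reaches a
total of $n$. Its total could become positive only after $q$ had shown a ticket for
stage $s$. In a snapshot in which $(s,q)$ is current, $q$ has no later ticket. This
proves the first statement. Also, if $q_0$ is the first process to show a ticket
for stage $s$, then all pushes in $(s,q_0)$ are positive. So the index in a vote
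for stage $s$ never exceeds $q_0\le n$.

Finally, suppose that exactly $t$ processes are correct. Eventually the responders
to every new request are exactly these processes, and only the smallest of them,
$p$, can pass the test. Wait until the tickets have stopped changing, and the
pending writes and notifications of all other processes have had their last effect.
From then on, each notification by $p$ is handled by all correct processes before
$p$'s next poll. That poll absorbs all outstanding signals, so the following one has
the same result. Thus $p$ passes every test. It pushes the total of the current
contest away from zero until its absolute value is at least $n$. After at most $n$
contests it sends a record for stage $s$.
\end{proof}

\subsection{Storing the anchors}

Tickets and votes are overwritten in later stages, so the records must be kept
elsewhere. There are at most $t+1$ of them, and we share them out among the
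processes. Each register has two \emph{cells}, each of which can hold one record.
A \emph{lookup} reads the cells of processes $n,n-1,\dots,1$, in this order. Each
process repeats the following for every record that it has received.
\begin{itemize}
\item If a lookup does not find the record and the process has an empty cell, it
writes the record there.
\item If it holds the record and reads it in a cell of a smaller process, it empties
its own cell.
\end{itemize}
A record is \emph{stored} once it has been written in some cell.

\begin{lemma}\label{lem:store}
A lookup finds every record that was stored before the lookup started. A record sent
by a correct process is eventually stored.
\end{lemma}
\begin{proof}
Fix a stored record, and let $\mu(\theta)$ be the smallest process that has held it
by time $\theta$. This process still holds it at time $\theta$, and $\mu$ never
increases. If $\mu\le i$ when a lookup reads process $i$, then either the record is
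found or $\mu\le i-1$. The first statement follows by downward induction on~$i$.

Every correct holder other than the final value of $\mu$ eventually empties its
cell, and it never writes the record again because its lookups find it. So
eventually each stored record occupies at most one cell of a correct process.
Suppose that a record sent by a correct process is never stored. Then at most $t$
records are ever stored, while the correct processes have at least $2t$ cells. Some
correct process eventually has a cell that is empty forever. But it receives the
missing record and writes it there, a contradiction.
\end{proof}

\subsection{The stages}\label{sec:stages}

For stage $s$, choose an integer $R$ with
$(1-1/n)^{R-1}+1/R\le\varepsilon_s$. The stage is given in
Algorithm~\ref{alg:stage}. Its \emph{anchor} is the proposal of the process named in
its anchor record. Along with its output, a process obtains a \emph{receipt} of
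$O(\log n)$ bits, which it includes in its next ticket.

\begin{algorithm}[ht]
\caption{Stage $s$ of approximate agreement, for process $p$.}\label{alg:stage}
\begin{algorithmic}[1]
\State write the ticket $(s,|S_p|,\text{receipt from stage }s-1)$, with no receipt
  if $s=1$; start both threads
\Statex
\Statex Averaging thread:
\State $y\gets$ the proposal of $p$
\For{round $j=1,\dots,2R$}
 \State if a lookup finds the record of stage $s$, stop this thread
   \label{ln:stop}
 \State append $(s,j,y)$ to $p$'s log
 \State read all logs; $y\gets$ the average of the points in the entries
   $(s,j,\cdot)$ read
\EndFor
\Statex
\Statex Output thread:
\Repeat
 \State look up the record of stage $s$, and then read all logs
 \State $J\gets$ the largest round of stage $s$ read, or $0$ if there is none
\Until{the record was found or $J=2R$}
\State let $w$ be a process whose log, as read, contains an entry $(s,J,z)$
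  ($w=1$ if $J=0$)
\State $\lambda\gets\max\{0,J-R\}/R$
\State if $J<2R$, recover the anchor $a$ from the record
\State output $(1-\lambda)a+\lambda z$, with receipt $(w,J\bmod2)$
\end{algorithmic}
\end{algorithm}

Note that $z$ is not needed when $J=0$, and $a$ is not needed when $J=2R$.

\begin{claim}\label{clm:rounds}
Let $J^*$ be the largest round of stage $s$ that is ever committed, or $0$ if there
is none. Every output of stage $s$ uses $J\in\{J^*-1,J^*\}$.
\end{claim}
\begin{proof}
This is clear if $J=2R$. Otherwise the record was found before the logs were read.
Let $\theta$ be the time at which it was first stored, and let $J_0$ be the largest
round committed by then. We have $J\ge J_0$. By Lemma~\ref{lem:store} and
Line~\ref{ln:stop}, each process commits at most one entry of this stage after
$\theta$. Hence $J^*\le J_0+1$.
\end{proof}

\begin{claim}\label{clm:decode}
A correct process that has obtained a ticket can recover the corresponding proposal
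in finitely many steps.
\end{claim}
\begin{proof}
We use induction on the stage $s$ of the ticket. The view is recovered by
Lemma~\ref{lem:view}, which is enough if $s=1$. For $s>1$ we must also recover the
output of stage $s-1$ from its receipt $(w,J\bmod2)$. Read $w$'s log. By
Claim~\ref{clm:rounds}, it has either $J$ or $J+1$ entries of stage $s-1$. The parity
therefore determines $J$, and hence $\lambda$ and $z$. If the anchor of stage $s-1$
is needed, then its record has already been stored. A lookup finds it, and we recover
the anchor by induction. Finally, apply $g_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apart from the network, a register holds a log counter, a level, a ticket, a vote,
two cells and at most four signal bits. This is $O(\log n)$ bits in total.

Suppose that a correct process $p$ enters stage $s$ and obtains no output. Reads of
logs always finish, and so does the recovery of an anchor. Hence no record for stage
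$s$ is ever stored, and no log reaches round $2R$ of this stage. So nobody obtains an
output of stage $s$, and $s$ is the largest stage entered. If more than $t$ processes
are correct, all appends by $p$ finish and $p$ reaches round $2R$. If exactly $t$ are
correct, a record is stored by Lemmas~\ref{lem:elect} and~\ref{lem:store}. Both cases
are contradictions.

Every output is a convex combination of proposals. It is obtained from points of
$Y_s$ by fewer than $2R$ rounds of averaging at most $n$ points, followed by one
combination with a weight from a finite set. So it lies in a finite set $X_s$ of the
required kind, and all log entries have finite descriptions.

It remains to bound the distances. The first entry of round $j$ to be committed is
read by everyone who computes an entry of round $j+1$, and has weight at least $1/n$
in each average. So the convex hull of round $j+1$ lies in that of round $j$, and its
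diameter is smaller by a factor of $1-1/n$ or better. All points of rounds $R$ and
later are thus within $(1-1/n)^{R-1}$ of each other. Consider two outputs, with
weights $\lambda\le\lambda'$ and logged points $z,z'$. By Lemma~\ref{lem:elect} there
is only one anchor, and by Claim~\ref{clm:rounds} we have $\lambda'-\lambda\le1/R$.
The distance between the outputs is at most
\[
(\lambda'-\lambda)+\lambda\|z-z'\|\le 1/R+(1-1/n)^{R-1}\le\varepsilon_s ,
\]
where the second term is absent if $\lambda=0$.
\end{proof}

\section{A Universal Protocol for $t=n/2$}\label{sec:tasks}

We now complete the proof of Theorem~\ref{thm:main}. Fix a task, and a protocol $\pi$
that solves it $t$-resiliently with unbounded registers. We may assume that every
process of $\pi$ always has a next operation, by adding dummy reads. Our protocol
uses only the views and stages of Section~\ref{sec:approx} and the input registers,
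so it remains to choose $g_s$, $\varepsilon_s$ and a rule for deciding.

\subsection{Obtaining decisions from points}

For $z\in\Sigma$, let $\sigma_k(z)$ be the simplex of $\Ch^k$ that has $z$ in its
relative interior. We call $\sigma_0(z),\sigma_1(z),\dots$ the \emph{run} of $z$.
These simplices are nested. By Lemma~\ref{lem:ch}, if $(u,\tau)$ is a vertex of
$\sigma_{k+1}(z)$, then $\tau$ is a face of $\sigma_k(z)$. In particular, the set of
colors of $\sigma_k(z)$ starts as $\supp(z)$ and can only shrink.

We regard vertices of different triangulations $\Ch^k$ as distinct. For a vertex $v$
of $\Ch^k$, its \emph{open star} $\st(v)$ is the set of points $z$ such that $v$ is a
vertex of $\sigma_k(z)$. This set is open in $\Sigma$. For a simplex $\tau$, let
$\st(\tau)$ be the intersection of the open stars of its vertices.

\begin{lemma}\label{lem:run}
One can designate some vertices as \emph{deciding}, and assign a value $\out(v,I)$ to
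every deciding vertex $v$ and input vector $I$, so that the following hold for every
$z\in\Sigma$.
\begin{enumerate}
\item The values $\out(v,I)$ of the deciding vertices on the run of $z$, viewed as
decisions of their colors, are part of one legal output vector for $I$. They depend
only on the inputs of $\supp(z)$.
\item If every $\sigma_k(z)$ has at least $n-t$ vertices, then for all large $k$,
every vertex of $\sigma_k(z)$ is deciding.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $I$. To each vertex of color $p$ we attach a state of a simulation of process $p$
of $\pi$. It consists of a state of $\pi$, a pending operation and, for every register
of $\pi$, a copy of a prefix of the sequence of values written to it. A write begins
by adding the value to the writer's own copy. When a read or write begins, it is
\emph{stamped} with the current length of the process's copy of that register.

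At the vertex $e_p$, process $p$ begins its first operation. The state at $(u,\tau)$
is obtained from the state at $u$ as follows. Each copy is replaced by the longest one
held at a vertex of $\tau$. Let $i$ be the stamp of the pending operation. If every
vertex of $\tau$ holds at least $i$ values of its register, the operation completes
and the next one begins. A completed read returns the $i$-th value, or the initial
value if $i=0$. Call $v$ deciding if its process has decided at $v$ for every input
vector, and let $\out(v,I)$ be the decision.

Along the run of $z$, each process has a single sequence of states. These depend only
on the inputs of $\supp(z)$, and all copies of a register are prefixes of its writer's
copy. Suppose that an operation with stamp $i$ completes at a vertex $(u,\tau)$ of
$\sigma_k(z)$. For any other vertex $(u',\tau')$ of $\sigma_k(z)$, the simplices $\tau$
and $\tau'$ share a vertex. So all vertices of $\sigma_k(z)$ hold at least $i$ values
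of the register, and operations on it that begin from then on have stamps at least
$i$. Also, a read with stamp $i\ge1$ begins after the $i$-th write begins. As
in~\cite{ABD95}, ordering the operations on each register by stamp, with each write
before the reads that share its stamp, gives a linearization. The run thus simulates
an execution of $\pi$, which proves the first statement.

For the second, let $F$ be the set of colors of $\sigma_k(z)$ for all large $k$, so
that $|F|\ge n-t$. Suppose that an operation of some $p\in F$, with stamp $i$, never
completes. Then the set $F'$ of members of $F$ that never hold $i$ values of its
register is nonempty, and $p\notin F'$. Choose $k_0$ such that from level $k_0$ on the
colors are $F$, and all members of $F\setminus F'$ hold $i$ values. For $k>k_0$, a
vertex $(u,\tau)$ of $\sigma_k(z)$ with color in $F'$ can have only colors from $F'$ in
$\tau$. By induction, all these vertices lie in the face of $\sigma_{k_0}(z)$ spanned
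by the colors $F'$. They converge to $z$, since the diameters of the simplices tend to
$0$. So $z$ lies in a proper face of $\sigma_{k_0}(z)$, a contradiction.

Hence every member of $F$ completes infinitely many operations. The simulated
execution is $t$-resilient, so all members of $F$ decide. There are finitely many input
vectors, so one value of $k$ serves for all of them.
\end{proof}

\subsection{Choosing the proposals}

We define $g_s$ and a radius $\rho_s>0$ by induction on $s$. We then set
$\varepsilon_s=\rho_s/2$, which determines the finite set $X_s$ of
Theorem~\ref{thm:approx}.

An \emph{option} for stage $1$ is a set $S$ of at least $n-t$ processes, and its
\emph{face} is $S$. An option for stage $s\ge2$ is a triple $(x,q,S)$ with
$x\in X_{s-1}$, $q\in S$ and $|S|\ge n-t$. Its \emph{owner} is $q$, and its face is
$\supp(x)\cup S$. Go through the finitely many options of stage $s$ in order of
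nondecreasing face size. To an option with face $F$, assign a point $y\in\Sigma$ such
that:
\begin{enumerate}
\item[(a)] $\supp(y)=F$, and if $s\ge2$ then $\|y-x\|\le\rho_{s-1}/(2n)$;
\item[(b)] $y$ is not in the affine span of fewer than $|F|$ points, each of which is a
vertex of some $\Ch^k$ or a point assigned earlier in this stage.
\end{enumerate}
The points satisfying (a) have positive $(|F|-1)$-dimensional volume, while (b) excludes
countably many affine subspaces of smaller dimension. So $y$ exists. We let
$g_s(x,q,S)$ be the point assigned to $(x,q,S)$, or to $S$ if $s=1$.

A nonempty set $A$ of options of stage $s$ is \emph{admissible} if its faces are nested
and, when $s\ge2$, two more conditions hold: its owners are distinct, and each of its
faces contains $n-t$ processes that own no option in $A$. Let $H_A$ be the convex hull
of the points assigned to $A$.

\begin{lemma}\label{lem:generic}
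Let $A$ be admissible and $z\in H_A$. Then every $\sigma_k(z)$ has at least $n-t$
vertices. If $s\ge2$, one of these vertices has the color of an owner in $A$.
\end{lemma}
\begin{proof}
List the points of $A$ as $y_1,\dots,y_m$ in the order of assignment, so that their
faces satisfy $F_1\subseteq\dots\subseteq F_m$. Write $z$ as a convex combination of
these points, and let $i$ be the largest index with a positive coefficient. Then
$\supp(z)=F_i$. Moreover, $y_i$ lies in the affine span of $y_1,\dots,y_{i-1}$ and the
vertices of $\sigma_k(z)$. By~(b), $\sigma_k(z)$ has at least $|F_i|-(i-1)$ vertices.
Their colors are distinct members of $F_i$, so at most $i-1$ members of $F_i$ are
missing.

If $s=1$, the faces are distinct, so $|F_i|\ge n-t+i-1$. If $s\ge2$, then $F_i$ contains
the $i$ owners of $y_1,\dots,y_i$ and $n-t$ further processes. In both cases the lemma
follows.
\end{proof}

Call a simplex of some $\Ch^k$ \emph{good for $A$} if it has at least $n-t$ vertices, all
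of them deciding, and, when $s\ge2$, one of them has the color of an owner in $A$. By
Lemmas~\ref{lem:run} and~\ref{lem:generic}, the open stars of the simplices that are good
for $A$ cover the compact set $H_A$. There are finitely many admissible sets. Hence there
are a radius $\rho_s>0$ and a finite set $V_s$ of deciding vertices with the following
property:
\begin{equation}\label{eq:cover}
\parbox{0.85\linewidth}{for every admissible $A$ and every $z\in H_A$, there is a simplex
$\tau$, good for $A$ and with all its vertices in $V_s$, such that
$B(z,2\rho_s)\subseteq\st(\tau)$.}
\end{equation}
For $s\ge2$ we take $\rho_s\le\rho_{s-1}$. This completes the inductive definition. All the
objects chosen are finite tables that depend only on the task and on $\pi$.

\subsection{The protocol}

The protocol is given in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Solving the task for $t=n/2$, for process $p$.}\label{alg:main}
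\begin{algorithmic}[1]
\State write the input, start the service threads, and obtain the view $S_p$
\For{$s=1,\dots,t+1$}
 \State propose $g_s(x,p,S_p)$ in stage $s$; let $x$ be the output
 \If{some $v\in V_s$ of color $p$ satisfies $B(x,\rho_s)\subseteq\st(v)$}
   \label{ln:decide}
  \State read the inputs of $\supp(x)$; decide $\out(v,I)$; enter no further stage
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

By induction on the stages, the support of every proposal and output is a union of views.
Views are nested, so it is itself a view. In particular, the members of $\supp(x)$ have
written their inputs, and by Lemma~\ref{lem:run} these determine $\out(v,I)$ for the
actual input vector~$I$.

\begin{claim}\label{clm:drift}
If $x$ is an output of stage $s$, then $B(x,\rho_s)$ contains all outputs of stage $s$,
and all proposals and outputs of later stages.
\end{claim}
\begin{proof}
The outputs of stage $s$ lie in $B(x,\rho_s/2)$. Each later proposal is within
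$\rho_s/(2n)$ of an output of the stage before it, and each output is a convex combination
of the proposals of its stage. Since balls are convex, each of the at most $t$ later stages
adds at most $\rho_s/(2n)$ to the radius.
\end{proof}

\begin{lemma}\label{lem:safe}
The decisions made in Algorithm~\ref{alg:main} are part of a legal output vector.
\end{lemma}
\begin{proof}
Let $z$ be an output of the last stage that has an output. If a process decides through a
vertex $v$, with output $x$ in stage $s$, then $z\in B(x,\rho_s)\subseteq\st(v)$ by
Claim~\ref{clm:drift}. So all the vertices used lie on the run of $z$, and
Lemma~\ref{lem:run} applies.
\end{proof}

\begin{lemma}\label{lem:live}
Every correct process decides in Algorithm~\ref{alg:main}.
\end{lemma}
\begin{proof}
Suppose that a correct process does not decide. By Theorem~\ref{thm:approx}, it obtains an
output in each of the $t+1$ stages and always fails the test in Line~\ref{ln:decide}. Let
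$z_s$ be its output in stage $s$. Let $A_s$ be the set of options proposed in stage $s$
during the whole execution, so that $z_s\in H_{A_s}$. Let $P_{s+1}$ be the set of processes
that fail the test in stage $s$. Every process that enters stage $s+1$ is in $P_{s+1}$.

Whenever $A_s$ is admissible, property~\eqref{eq:cover} gives a simplex $\tau_s$, good for
$A_s$, with $B(z_s,2\rho_s)\subseteq\st(\tau_s)$. Every output $x$ of stage $s$ satisfies
$B(x,\rho_s)\subseteq B(z_s,2\rho_s)$. Hence no color of $\tau_s$ belongs to $P_{s+1}$.

The set $A_1$ is admissible because views are nested. As $\tau_1$ has at least $n-t$ colors,
$|P_2|\le t$. Now let $s\ge2$. The faces in $A_s$ are views, so they are nested. The owners
are distinct members of $P_s\subseteq P_2$. By Claim~\ref{clm:drift}, every proposal of stage
$s$ lies in $\st(\tau_1)$, so its support contains the colors of $\tau_1$, none of which is in
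$P_2$. Thus $A_s$ is admissible. Since $\tau_s$ has the color of an owner,
$|P_{s+1}|\le|P_s|-1$. It follows that $P_{t+2}$ is empty, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}]
The case $t<n/2$ is Corollary~\ref{cor:majority}. For $t=n/2$, Algorithm~\ref{alg:main}
solves the task by Lemmas~\ref{lem:safe} and~\ref{lem:live}. By Theorem~\ref{thm:approx} it
uses $O(\log n)=O(\log(t+1))$ bits per register, independently of the task. The corollary
follows by adding Lemma~\ref{lem:lower}.
\end{proof}

\end{document}
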